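\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lead}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}
\newtcolorbox{graybox}{colback=black!10,colframe=black!10,arc=0pt}
\newtcolorbox{whitebox}{colback=white,colframe=black,arc=0pt,boxrule=0.8pt}

\title{Stochastic Vertex Cover with Few Queries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each edge of a known graph $G$ survives independently with probability $p$. We may ask,
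non-adaptively, about a few edges at each vertex, and must then output a small vertex cover of
all surviving edges. Behnezhad, Blum, and Derakhshan [SODA'22] gave polynomial-time algorithms
with ratio $1.367$ on bipartite graphs and $2+\eps$ on general graphs, using $O(1/p^6)$ and
$O(\frac{1}{\eps^3p})$ queries per vertex respectively. We give short, elementary proofs of
stronger statements. In polynomial time, we obtain a:
\begin{itemize}
\item $(1+\eps)$-approximation on \textbf{bipartite} graphs with
$O(\frac{\log(1/\eps)}{\eps^3p})$ queries per vertex, and a
\item $(2+\eps)$-approximation on \textbf{general} graphs with $O(\frac{1}{\eps^2p})$ queries
per vertex.
\end{itemize}
The main step is that a vertex set maximizing a certain exponential moment is cheap to put in the
cover and leaves behind a graph of bounded degree. This step also reproves the
information-theoretic $(1+\eps)$-approximation of van den Brand \emph{et al.}\ [STOC'26] for
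general graphs, with $O(\frac{\log(1/\eps)}{\eps^2p})$ queries per vertex in place of
$O(\frac{n}{\eps^5p})$ in total.
\end{abstract}

\section{Introduction}

An instance of \emph{stochastic vertex cover} consists of an $n$-vertex graph $G=(V,E)$ and a
number $p\in(0,1]$. A hidden subgraph $G_p$ keeps each edge independently with probability $p$,
and a \emph{query} to an edge tells whether it was kept. An algorithm chooses all of its queries
at once, reads the answers, and outputs a vertex cover of $G_p$. Its expected size is compared
with that of a minimum vertex cover (MVC) of $G_p$.

Behnezhad, Blum, and Derakhshan~\cite{BBD} introduced the problem and proved two main results.
For general graphs, they gave a $(2+\eps)$-approximation with $O(\frac1{\eps^3p})$ queries per
vertex. For bipartite graphs, they gave a $1.367$-approximation with $O(1/p^6)$ queries per
vertex. The second is by far the harder one. It combines a half-stochastic matching lemma, a
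vertex-independent matching lemma, and a separate argument for polynomial time. They also
obtained ratio $1+\eps$ on bipartite graphs with triple-exponentially many queries, by reducing
to stochastic matching with error $\eps p^{O(1/\eps)}$. With Behnezhad's recent matching
theorem~\cite{Beh26}, that reduction needs $\mathrm{poly}(1/\eps)\cdot p^{-O(1/\eps)}$ queries
per vertex.

Later work on general graphs allowed unbounded running time and counted queries in total.
Derakhshan, Durvasula, and Haghtalab~\cite{DDH} reached ratio $3/2+\eps$ with
$O(\frac n{\eps p})$ queries. Derakhshan, Saneian, and Xun~\cite{DSX} reached $1+\eps$ with a
number of queries governed by Ruzsa--Szemer\'edi graphs. Finally, van den Brand
\emph{et al.}~\cite{BGP} reached $1+\eps$ with $O(\frac{n}{\eps^5p})$ queries. Theirs is the work
closest to ours. Its analysis sorts the vertices into three classes, grows a sequence of seed
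vertices, builds an adaptive solution from the seeds, and removes the adaptivity by a union bound
and a concentration theorem. It does not address running time, so it does not by itself recover
the theorems of~\cite{BBD}.

\begin{question}\label{q}
Do the guarantees of \cite{BBD}, including polynomial time and the per-vertex bounds, have a
short proof from first principles?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q} with proofs that also give better bounds.

\begin{graybox}
\begin{result}[see Theorem~\ref{thm:bip}]\label{res:bip}
On bipartite graphs, $O(\frac{\log(1/\eps)}{\eps^3p})$ queries per vertex and randomized
polynomial time suffice for a $(1+\eps)$-approximation.
\end{result}
\end{graybox}

\begin{graybox}
\begin{result}[see Theorem~\ref{thm:gen}]\label{res:gen}
On general graphs, $O(\frac1{\eps^2p})$ queries per vertex and deterministic polynomial time
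suffice for a $(2+\eps)$-approximation.
\end{result}
\end{graybox}

These contain Results~1--3 of~\cite{BBD}. In particular, $\eps=0.367$ in Result~\ref{res:bip}
gives their main bipartite theorem, whose algorithm is also randomized, with $O(1/p)$ queries per
vertex instead of $O(1/p^6)$. This matches their $\Omega(1/p)$ lower bound. We do not revisit
their lower bounds or their corollary on stochastic matching.

The lemma behind Result~\ref{res:bip} holds in every graph, and it immediately gives a sharper
form of the main theorem of~\cite{BGP}.

\begin{result}[see Theorem~\ref{thm:info}]\label{res:info}
On general graphs, with no limit on running time, $O(\frac{\log(1/\eps)}{\eps^2p})$ queries per
vertex suffice for a $(1+\eps)$-approximation.
\end{result}

\section{Main Techniques}

Write $\nu$ for the size of an MVC. As in~\cite{BBD,DDH,BGP}, think of \emph{committing} a set $P$
of vertices to the cover and querying the edges of $G-P$. The expected cost is
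$|P|+\E[\nu(G_p-P)]$. The difficulty is to show that some $P$ has low cost and also makes $G-P$
sparse.

\lead{The Commitment Lemma:} We take a set $P$ that maximizes
\[
\E\Big[\exp\Big(-\eps\big((1-\eps)|P|+\nu(G_p-P)\big)\Big)\Big].
\]
No sparsity constraint is imposed. Comparing $P$ with the empty set shows that its cost is low,
because $\nu$ is concentrated. For sparsity, note that a cover contains either a vertex $v$ or all
of its realized neighbors. Committed vertices are discounted by $\eps$ each. So if $v$ had high
degree in $G-P$, then committing either $v$ or one of its possible closed neighborhoods would
increase the objective.

The dichotomy between a vertex and its neighbors, familiar from the container
method~\cite{KW}, is already central in~\cite{BGP}, and so is the concentration of $\nu$. What is
new is the objective. It replaces the vertex classes, the seeds, the adaptive solution, and the
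union bound of~\cite{BGP} by the single inequality~\eqref{eq:branch} below.

\lead{Polynomial Time Without Finding $P$:} We do not know how to compute this $P$ efficiently,
but in bipartite graphs its existence is enough. We repeatedly simulate the half-stochastic graph
of~\cite{BBD}, in which all unqueried edges are present, and add a maximum matching of it to the
query set. Whenever these matchings are too large on average, they contain new edges of $G-P$,
and there are few such edges. The loop combines the optimistic re-solving of the adaptive
algorithms in~\cite{Blum,YM} with the use of simulated realizations in~\cite{BFHR}.

\section{Preliminaries \& Paper Organization}

\lead{Notation.} Graphs are finite and simple. We write $\mu(H)$ for the maximum matching size of
$H$, and $H-X$ for $H$ with the vertices of $X$ deleted. For $Q\subseteq E$, the set $Q_p$
consists of the edges of $Q$ that lie in $G_p$. Put $\opt:=\E[\nu(G_p)]$. A random set $C$ is a
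\emph{$\beta$-approximation} if it always covers $G_p$ and $\E|C|\le\beta\cdot\opt$. Throughout,
$\eps\in(0,1/2]$ and $p\in(0,1]$ are arbitrary.

A \emph{fractional matching} $y$ of $H$ gives the edges nonnegative weights so that each load
$y_v:=\sum_{u}y_{uv}$ is at most $1$. Summing the loads over an MVC counts every edge at least
once, and summing them over $V$ counts every edge twice. Hence $\sum_v y_v\le2\nu(H)$.

\begin{proposition}[K\"onig]
If $H$ is bipartite, then $\nu(H)=\mu(H)$, and both an MVC and a maximum matching of $H$ can be
computed in polynomial time.
\end{proposition}

\begin{proposition}[Hoeffding]
The average of $k$ independent copies of a $[0,b]$-valued random variable differs from its mean
by more than $\delta b$ with probability at most $2e^{-2k\delta^2}$.
\end{proposition}

\lead{Paper organization.} Section~\ref{sec:tail} proves the concentration bound, and
Section~\ref{sec:commit} proves the Commitment Lemma. Section~\ref{sec:upper} contains the
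algorithms. The proof of Result~\ref{res:gen}, in Section~\ref{sec:gen}, uses neither tool.

\section{Tool I: A Lower-Tail Bound}\label{sec:tail}

A concentration bound of the following kind appears in~\cite{BGP}, and we do not claim it as new.
We include a short proof to keep the paper self-contained. It treats $\nu$ as a self-bounding
function~\cite{BLM,MR} and integrates a covariance estimate, in the manner of~\cite{Cha}.

\begin{lemma}\label{lem:tail}
For every graph $G$ and $s\ge0$, the variable $Z=\nu(G_p)$ satisfies
$\E[e^{-sZ}]\le e^{-s(1-s)\E Z}$.
\end{lemma}

We need one combinatorial fact, due to Hajnal~\cite{Haj}. Its proof follows that of the lemma.

\begin{claim}\label{cl:hajnal}
In any graph $H$, at most $2\nu(H)$ vertices belong to some MVC.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Number the vertices $1,\dots,n$, and let $Z_i:=\nu(G_p-i)$. Then $Z-Z_i\in\{0,1\}$, and
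$Z-Z_i=1$ only if $i$ lies in an MVC of $G_p$. By Claim~\ref{cl:hajnal},
\begin{equation}\label{eq:self}
\sum_i\big(e^{-sZ_i}-e^{-sZ}\big)\le 2(e^s-1)Ze^{-sZ},
\end{equation}
and every term on the left is nonnegative.

Let $B_i$ be the set of realized edges from $i$ to $\{1,\dots,i-1\}$. These blocks are
independent, and $Z-\E Z=\sum_i\Delta_i$ for
\[
\Delta_i:=\E[Z\mid B_1,\dots,B_i]-\E[Z\mid B_1,\dots,B_{i-1}].
\]
The variable $Z_i$ does not depend on $B_i$, which has two consequences. First, replacing $Z$ by
$Z-Z_i$ does not change $\Delta_i$, so $\Delta_i\le1$. Second, averaging over $B_i$ with the other
blocks fixed gives $\E[\Delta_ie^{-sZ_i}]=0$. Together with \eqref{eq:self}, these yield
\[
\E\big[(\E Z-Z)e^{-sZ}\big]=\sum_i\E\big[\Delta_i(e^{-sZ_i}-e^{-sZ})\big]
\le2(e^s-1)\,\E[Ze^{-sZ}].
\]
For $m(s):=\E[e^{-sZ}]$, this says $m(s)\,\E Z\le-(2e^s-1)\,m'(s)$. Since $2e^s-1\le e^{2s}$, we
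get $-(\ln m)'(s)\ge e^{-2s}\,\E Z\ge(1-2s)\,\E Z$. Integrate from $0$, using $m(0)=1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:hajnal}]
Go through the MVCs one at a time, maintaining the intersection $I$ and the union $U$ of those
seen so far. After the first one, $|I|+|U|=2\nu(H)$. Let $C$ be the next one. An edge inside $U$
has an endpoint in $U\cap C$, and an edge with an endpoint outside $U$ has its other endpoint in
$I$. So $I\cup(U\cap C)$ is a cover, and $|I\setminus C|+|U\cap C|\ge|C|$. This means
$|I\setminus C|\ge|C\setminus U|$, so $|I|+|U|$ never increases.
\end{proof}

\section{Tool II: The Commitment Lemma}\label{sec:commit}

\begin{graybox}
\begin{lemma}[Commitment Lemma]\label{lem:commit}
Every graph $G=(V,E)$ has a set $P\subseteq V$ such that:
\begin{enumerate}[label=$(\roman*)$,itemsep=0pt]
\item $|P|+\E[\nu(G_p-P)]\le\opt/(1-\eps)$.
\item $G-P$ has maximum degree at most $D:=\dfrac{2\ln(3/\eps^2)}{\eps^2p}$.
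\end{enumerate}
\end{lemma}
\end{graybox}

\begin{proof}
For $X\subseteq V$, define a random cost and its exponential moment by
\[
c(X):=(1-\eps)|X|+\nu(G_p-X),\qquad \Phi(X):=\E\big[e^{-\eps c(X)}\big].
\]
Let $P$ maximize $\Phi$.

\lead{Property $(i)$.} Apply Jensen's inequality, then the choice of $P$, and then
Lemma~\ref{lem:tail} for $G-P$ with $s=\eps$:
\[
e^{-\eps\cdot\opt}\le\Phi(\emptyset)\le\Phi(P)\le
\exp\Big(-\eps(1-\eps)\big(|P|+\E[\nu(G_p-P)]\big)\Big).
\]
Taking logarithms gives $(i)$.

\lead{Property $(ii)$.} Fix $v\notin P$, of degree $d$ in $G-P$. Let $P':=P\cup\{v\}$, and let $N$
be the random set of neighbors of $v$ in $G_p-P$. An MVC of $G_p-P$ either contains $v$, or omits
$v$ and contains $N$. Accordingly, $\nu(G_p-P)$ equals $1+\nu(G_p-P')$ or
$|N|+\nu(G_p-(P'\cup N))$. In terms of costs,
\[
c(P)=c(P')+\eps\qquad\text{or}\qquad c(P)=c(P'\cup N)+\eps+\eps|N|-1.
\]
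As $e^\eps\le3$, every realization therefore satisfies
\begin{equation}\label{eq:branch}
e^{\eps^2}e^{-\eps c(P)}\le e^{-\eps c(P')}+3e^{-\eps^2|N|}\,e^{-\eps c(P'\cup N)}.
\end{equation}
For a fixed set $A$, the event $N=A$ depends only on the edges at $v$, whereas $c(P'\cup A)$
depends only on the other edges. So for every possible value $A$ of $N$,
\[
\E\big[e^{-\eps c(P'\cup N)}\mid N=A\big]=\Phi(P'\cup A)\le\Phi(P).
\]
Also $\Phi(P')\le\Phi(P)$. Take expectations in \eqref{eq:branch} and divide by $\Phi(P)>0$ to get
$e^{\eps^2}\le1+3\,\E[e^{-\eps^2|N|}]$. Since $|N|\sim\mathrm{Bin}(d,p)$ and
$1-e^{-\eps^2}\ge\eps^2/2$,
\[
\eps^2\le e^{\eps^2}-1\le3\big(1-p(1-e^{-\eps^2})\big)^d\le3e^{-\eps^2pd/2}.
\]
Hence $d\le D$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Bipartite Graphs: \texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximation in Polynomial Time}

\begin{theorem}\label{thm:bip}
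Every bipartite graph $G$ has a subgraph $Q$ of maximum degree
$O(\frac{\log(1/\eps)}{\eps^3p})$ such that the answers on $Q$ determine a set $C\subseteq V$
with the following properties:
\begin{enumerate}[itemsep=0pt]
\item $C$ always covers $G_p$.
\item $\E|C|\le(1+\eps)\,\opt$.
\item In time polynomial in $n$, a randomized algorithm finds such a $Q$ with probability
$1-2^{-\Omega(n)}$, and computes $C$ from the answers.
\end{enumerate}
\end{theorem}

We prove the theorem with ratio $1+8\eps$, which suffices after rescaling $\eps$. For
$Q\subseteq E$, let
\[
H(Q):=Q_p\cup(E\setminus Q),\qquad h(Q):=\E[\nu(H(Q))]=\E[\mu(H(Q))].
\]
Enlarging $Q$ can only remove edges from $H(Q)$. So $h$ is non-increasing, and
$h(Q)\ge h(E)=\opt$. Let $R:=\lceil8D/\eps\rceil$, with $D$ as in Lemma~\ref{lem:commit}. If
$R\ge n$, we query every edge and return an MVC of $G_p$. Otherwise we proceed as follows.

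\begin{whitebox}
\begin{algo}\label{alg:bip}
Start from $Q_0:=\emptyset$.
\begin{enumerate}[itemsep=0pt]
\item For $i=1,\dots,R$: simulate $H(Q_{i-1})$ with fresh coins and no queries, find a maximum
matching $M_i$ of the simulated graph, and set $Q_i:=Q_{i-1}\cup M_i$.
\item Query $Q:=Q_R$, and return an MVC $C$ of the true graph $H(Q)$.
\end{enumerate}
\end{algo}
\end{whitebox}

\lead{Queries, Validity, and Time:} The set $Q$ is a union of $R$ matchings, so its degrees are
at most $R$. The graph $H(Q)$ contains $G_p$, so $C$ covers $G_p$. The algorithm solves
$R+1\le n$ bipartite matching problems.

\lead{The Approximation Ratio:} Take $P$ from Lemma~\ref{lem:commit}, and let $F$ be the edge set
of $G-P$. We first show that
\begin{equation}\label{eq:F}
|F|\le8D\cdot\opt.
\end{equation}
Thin $F_p$ so that each edge of $F$ is kept independently with probability
$r:=\frac1{4D}\le p$. An edge of $F$ meets at most $2D$ others, so it is kept while none of them
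is with probability at least $r(1-2Dr)=\frac1{8D}$. Such edges form a matching of $G_p$, which
proves~\eqref{eq:F}.

Now split $M_i$ into three parts. At most $|P|$ of its edges touch $P$. Its edges in
$F\cap Q_{i-1}$ form a matching of edges of $F$ that survived fresh $p$-coins, so given $Q_{i-1}$
their expected number is at most $\E[\nu(G_p-P)]$. Its remaining edges lie in
$F_i:=F\cap(Q_i\setminus Q_{i-1})$. By Property~$(i)$,
\[
\E[h(Q_R)]\le\E[h(Q_{i-1})]=\E|M_i|\le\frac{\opt}{1-\eps}+\E|F_i|.
\]
The sets $F_1,\dots,F_R$ are disjoint subsets of $F$. Averaging over $i$ and using \eqref{eq:F},
\begin{equation}\label{eq:ratio}
\E|C|=\E[h(Q_R)]\le\frac{\opt}{1-\eps}+\frac{|F|}{R}\le(1+3\eps)\,\opt.
\end{equation}

\lead{Fixing the Query Set:} The expectation in \eqref{eq:ratio} includes the algorithm's coins.
Routine repetition gives one good set $Q$ with high probability. Since $h(Q_R)-\opt\ge0$, Markov's
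inequality gives $h(Q_R)\le(1+6\eps)\,\opt$ with probability at least $1/2$. Run Step~1
independently $n$ times, estimate $h$ for each outcome from $\lceil n/(\eps p)^2\rceil$
simulations, and query only the outcome $Q$ with the smallest estimate. This takes polynomial time
because $1/(\eps p)\le R<n$. The simulated values lie in $[0,\mu(G)]$, and $\opt\ge p\,\mu(G)$. By
Hoeffding's inequality, all estimates are within $\eps\cdot\opt$ of the truth, except with
probability $2ne^{-2n}$. Thus $h(Q)\le(1+8\eps)\,\opt$ with probability at least
$1-2^{-n}-2ne^{-2n}$. This proves Theorem~\ref{thm:bip}.\qed

\subsection{General Graphs: \texorpdfstring{$(2+\eps)$}{(2+eps)}-Approximation in Polynomial Time}
\label{sec:gen}

\begin{theorem}\label{thm:gen}
For every graph $G$, a deterministic polynomial-time algorithm queries a subgraph of maximum
degree $O(\frac1{\eps^2p})$ and returns a $(2+\eps)$-approximation.
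\end{theorem}

We keep the plan of~\cite{BBD}, also followed in~\cite{CDG}, of charging the cover to a fractional
matching of $G_p$. In place of their water-filling process, we query a maximal subgraph of bounded
degree, like the kernels of dynamic matching~\cite{BHI}. We normalize by the realized degrees, so
no vertex is ever overloaded and no repair step is needed.

\begin{whitebox}
\begin{algo}\label{alg:gen}
Let $k:=\lceil1/(\eps^2p)\rceil$.
\begin{enumerate}[itemsep=0pt]
\item Greedily pick a maximal $Q\subseteq E$ with all degrees at most $k$. Let $T$ be the set of
vertices of degree exactly $k$ in $Q$.
\item Query $Q$, and let $d_v$ be the degree of $v$ in $Q_p$. Set $y_{uv}:=1/\max(d_u,d_v)$ for
$uv\in Q_p$, and $y_{uv}:=0$ for all other edges.
\item For each $uv\in Q_p$ in turn, raise $y_{uv}$ until $y_u=1$ or $y_v=1$.
\item Return $C:=T\cup\{v:y_v=1\}$.
\end{enumerate}
\end{algo}
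\end{whitebox}

\lead{Queries, Validity, and Time:} The bounds on queries and time are immediate. By maximality,
$T$ covers $E\setminus Q$. After Step~2, each of the $d_v$ edges of $Q_p$ at $v$ has weight at most
$1/d_v$, so $y$ is a fractional matching of $G_p$. Step~3 preserves this and ensures that $C$
covers $Q_p$.

\lead{The Approximation Ratio:} Fix $uv\in Q$ and condition on $uv\in Q_p$. Then $d_u-1$ and
$d_v-1$ are independent, and each is stochastically dominated by $\mathrm{Bin}(k,p)$. For
independent $X,Y\sim\mathrm{Bin}(k,p)$ we have $\E[(X-Y)^2]\le2pk$, so
\[
\E[\max(d_u,d_v)\mid uv\in Q_p]\le1+\E\Big[\frac{X+Y+|X-Y|}2\Big]
\le1+pk+\sqrt{pk}\le(1+2\eps)pk.
\]
By Jensen's inequality, $\E[y_{uv}]\ge p\cdot\frac1{(1+2\eps)pk}$. Thus each $v\in T$ has
$(1+2\eps)\,\E[y_v]\ge1$. Each $v\notin T$ has $\Pr[v\in C]=\Pr[y_v=1]\le\E[y_v]$. Summing over
all vertices,
\[
\E|C|\le(1+2\eps)\sum_v\E[y_v]\le(2+4\eps)\,\opt.
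\]
Rescaling $\eps$ proves Theorem~\ref{thm:gen}.\qed

\subsection{General Graphs: \texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximation in Unbounded Time}

\begin{theorem}\label{thm:info}
Every graph $G$ has an induced subgraph of maximum degree $O(\frac{\log(1/\eps)}{\eps^2p})$ such
that querying its edges suffices for a $(1+\eps)$-approximation.
\end{theorem}

\begin{proof}
Take $P$ from Lemma~\ref{lem:commit} with parameter $\eps/2$, and query $G-P$. Return $P$ together
with an MVC of $G_p-P$. This set covers $G_p$, and its expected size is at most
$\opt/(1-\eps/2)\le(1+\eps)\,\opt$.
\end{proof}

\end{document}
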